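\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defin}[thm]{Definition}
\newtheorem{smpl}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pat}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\lf}{lf}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\des}{des}

\begin{document}

\title{Pattern algebras and the reconstruction threshold for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\ell$-deck of a graph is the multiset of its induced subgraphs on $\ell$ vertices.
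N\'ydl conjectured in 1990 that trees on $n$ vertices are determined by their $\ell$-decks once $\ell>n/2$.
Groenland, Johnston, Scott and Tan found an exception on $13$ vertices and asked whether the conjecture holds asymptotically.
In this paper we show that it does, lowering the previous bound of about $5n/6$ to the optimal $(1/2+o(1))n$.

More precisely, a tree with $I$ internal vertices is distinguished from all other trees by cards of size $I/2+o(n)$, and the term $I/2$ cannot be improved.
In particular, the exact conjecture holds for all large trees with a positive proportion of leaves.

The proof takes place in the algebra of pattern functions on rooted trees, which we filter by the number of leaves.
Its main step is that patterns with $o(n)$ leaves separate all rooted forests on $n$ vertices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A reconstruction problem asks whether an object is determined by how often each smaller object occurs in it.
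Such problems have been studied for words, for matrices and above all for graphs, beginning with Kelly's theorem that a tree is determined by its vertex-deleted subgraphs \cite{Kel57}.

The functions that count these occurrences also have an algebraic structure.
Penaguiao \cite{Pen20} showed that, for any family of objects with a notion of restriction, they span an algebra under pointwise multiplication, the \emph{pattern algebra}.
This applies in particular to objects with a marked element.
We use the pattern algebra of rooted trees to find how large the patterns must be in order to determine an unrooted tree.
The next two subsections state the results and explain where the algebra enters.

\subsection{Reconstructing trees from small cards}

The \emph{$\ell$-deck} of a graph on $n\geq\ell$ vertices is the multiset of isomorphism types of its induced subgraphs on $\ell$ vertices, which are called \emph{cards}.
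N\'ydl \cite{Nyd90} gave non-isomorphic trees on $n$ vertices with the same $\lfloor n/2\rfloor$-deck.
He conjectured that, for $n\geq4$, trees with the same $(\lfloor n/2\rfloor+1)$-deck are isomorphic.

For a long time the best general bound was $\ell=n-2$, due to Giles \cite{Gil76}.
Groenland, Johnston, Scott and Tan \cite{GJST21} lowered it to $8n/9+O(\sqrt n)$.
They also showed that the conjecture fails for $n=13$, and raised its asymptotic form.

\begin{prob}[Asymptotic N\'ydl conjecture, \cite{GJST21}]\label{prob:main}
Are all trees on $n$ vertices reconstructible from cards of size $(1/2+o(1))n$?
\end{prob}

The best general bound that we know of is $\ell\geq(5n+11)/6$, due to Kostochka, Nahvi, West and Zirlin \cite{KNWZ23a}.
Cards of size $\lfloor n/2\rfloor+1$ are known to suffice for large caterpillars \cite{KQRW25}.
We answer Problem~\ref{prob:main} affirmatively.

\begin{thm}[Reconstruction threshold for trees]\label{thm:main}
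For every $\varepsilon>0$ there is $n_0$ such that the following holds whenever $n\geq n_0$ and $(1/2+\varepsilon)n\leq\ell\leq n$.
If a graph has the same $\ell$-deck as a tree $T$ on $n$ vertices, then it is isomorphic to $T$.
\end{thm}

When two trees are compared, the leaves can be discounted altogether.
Write $\inn(T)$ for the number of \emph{internal} vertices of $T$, that is, vertices of degree at least two.

\begin{thm}[Half of the internal vertices suffice]\label{thm:internal}
For every $\varepsilon>0$ there is $n_0$ such that the following holds for $n\geq n_0$.
If two trees $T,T'$ on $n$ vertices have the same $\ell$-deck, where
$$\tfrac12\inn(T)+\varepsilon n\leq\ell\leq n\,,$$
then they are isomorphic.
\end{thm}

Both theorems are sharp up to the term $\varepsilon n$; see Example~\ref{smpl:sharp}.
We also obtain N\'ydl's exact value for two wide classes of trees.

\begin{cor}[Exact threshold]\label{cor:exact}
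Fix $0<\delta<1/2$, and let $T$ be a tree on $n$ vertices, with $n$ large in terms of $\delta$.
Suppose that $T$ has at least $\delta n$ leaves, or that deleting any edge of $T$ leaves a component with at most $(1/2-\delta)n$ vertices.
Then every graph with the same $(\lfloor n/2\rfloor+1)$-deck as $T$ is isomorphic to $T$.
\end{cor}

We do not prove the exact value for the remaining large trees, which have $o(n)$ leaves and an edge that splits them almost evenly.

\subsection{Patterns with few leaves}

A tree can be assembled from its branches of size at most $n/2$, and each of these fits on a card.
The difficulty is to tell a true branch from a subtree that merely has the same shape.
Following the extension counting of \cite{GJST21}, one can try to discard the false copies by counting their extensions.
The spare room that this needs on a card grows with the number of copies.
A pattern with linearly many leaves can have exponentially many copies, and then this method gives nothing with only $\varepsilon n$ spare vertices.

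We therefore measure a pattern by its number of leaves.
The product rule of \cite{Pen20} respects this measure, so polynomials in patterns with few leaves are again combinations of such patterns.
This gives the following theorem, which we prove in Section~\ref{sec:forests}.

\begin{thm}[Few leaves separate forests]\label{thm:few}
Let $F,F'$ be non-isomorphic rooted forests with at most $n$ vertices each.
Then some rooted tree with $o(n)$ leaves occurs a different number of times at the roots of $F$ and at the roots of $F'$.
The bound $o(n)$ is uniform in $F$ and $F'$.
\end{thm}

A pattern with $o(n)$ leaves has only $e^{o(n)}$ copies.
In Section~\ref{sec:trees} we show that this is few enough.

\section{Notation and preliminaries}

All graphs are finite, and $|G|$ is the number of vertices of $G$.
Logarithms are natural.
We will use the standard estimate
\begin{equation}\label{eq:binom}
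\sum_{i\leq\gamma n}\binom ni\leq(e/\gamma)^{\gamma n}\qquad(0<\gamma\leq1)\,.
\end{equation}

\subsection{Pattern functions on graphs}

Let $\pat_H(G)$ be the number of vertex sets of $G$ that induce a copy of $H$.
For trees $T,T'$, we write $T\equiv_m T'$ if $\pat_H(T)=\pat_H(T')$ for every tree $H$ with $|H|\leq m$.
A copy of $H$ lies in exactly $\binom{n-|H|}{\ell-|H|}$ cards, so the $\ell$-deck determines $\pat_H$ whenever $|H|\leq\ell$.
This is Kelly's lemma \cite{Kel57}.
In particular, trees with the same $\ell$-deck satisfy $T\equiv_\ell T'$.

The converse holds too.
If $H$ has components $H_1,\dots,H_c$, then $\pat_{H_1}\cdots\pat_{H_c}$ is a positive multiple of $\pat_H$, plus terms indexed by graphs with fewer vertices, or with as many vertices and fewer components.
Hence $\pat_H$ is a polynomial in the pattern functions of connected graphs with at most $|H|$ vertices \cite{Whi32,Pen20}.

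\begin{smpl}[Sharpness]\label{smpl:sharp}
Fix $m\geq1$ and $k\geq2$.
Let $T_{a,b}$ consist of a central vertex carrying $m$ pendant leaves and two pendant paths, with $a$ and $b$ vertices.
The trees $T_{k,k}$ and $T_{k+1,k-1}$ are not isomorphic, and each has $2k-1$ internal vertices.
Each arises from $T_{k,k-1}$ by adding one vertex.
In both cases, for every $j\leq k+1$, the new vertex lies in exactly one subtree with $j$ vertices, and this subtree is a path.
So the two trees have the same $(k+1)$-deck.
The case $m=1$ is N\'ydl's example.
\end{smpl}

To pass from trees to arbitrary graphs we use one result from the literature.

\begin{thm}[Recognition of acyclic graphs, \cite{KNWZ23b}]\label{thm:acyclic}
Let $n\geq6$ and $\lfloor n/2\rfloor+1\leq\ell\leq n$.
A graph with the same $\ell$-deck as an acyclic graph on $n$ vertices is acyclic.
\end{thm}

The deck also gives the numbers of vertices and edges.
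Thus, in this range, a graph with the deck of a tree is a tree.

\subsection{The pattern algebra of rooted trees}

A \emph{leaf} of a rooted tree $A$ is a vertex without children, so the one-vertex tree has one leaf.
We write $\lf(A)$ for the number of leaves, and set $\inn(A)=|A|-\lf(A)$.
A \emph{rooted subtree} is a subtree that contains the root.
It is the union of the paths from the root to its leaves, so it is determined by its set of leaves.

\begin{defin}[The leaf filtration]
For rooted trees $P$ and $A$, let $\pat_P(A)$ be the number of rooted subtrees of $A$ isomorphic to $P$.
For real $j\geq1$, let $\cA_j$ be the space of functions $\sum_P c_P\pat_P$, where $c_P\in\mathbb Q$ and $P$ runs over the rooted trees with $\lf(P)\leq j$.
Infinite sums are allowed, since only finitely many terms are non-zero on any given tree.
\end{defin}

\begin{prop}[Product rule]\label{prop:product}
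We have $\cA_i\cA_j\subseteq\cA_{i+j}$.
The constant functions and the function $A\mapsto|A|$ belong to $\cA_1$.
\end{prop}

\begin{proof}
As in \cite[Theorem 1.3]{Pen20}, we group pairs of occurrences by their union to get
$$\pat_P\,\pat_Q=\sum_R\binom{R}{P,Q}\pat_R\,.$$
Here $\binom{R}{P,Q}$ counts the pairs of rooted subtrees of $R$ that are isomorphic to $P$ and $Q$ and cover $R$.
Each leaf of $R$ is a leaf of one of the two, so $\lf(R)\leq\lf(P)+\lf(Q)$.
The constant $1$ is the pattern function of the one-vertex tree, and $|A|$ is the number of paths in $A$ that start at the root.
\end{proof}

A \emph{forest} will always be a finite multiset of isomorphism types of rooted trees.
Its \emph{size} is its total number of vertices.
For a function $f$ on rooted trees, we set $f(F)=\sum_{A\in F}f(A)$.
We write $\partial F$ for the forest obtained by deleting the roots of $F$ and taking their children as the new roots.

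\subsection{Integer sequences with vanishing moments}

The next lemma is a form of a bound of Borwein, Erd\'elyi and K\'os \cite{BEK99}.
Bounds of this kind were applied to decks of words in \cite{KR97} and to decks of graphs in \cite{GJST21}.
We include a short proof.

\begin{lm}[Moment lemma]\label{lm:moment}
Let $c_0,\dots,c_n$ be integers, not all zero, with $\sum_t|c_t|\leq W$.
If $k\geq1$ and $\sum_t c_t t^j=0$ for $j=0,\dots,k-1$, then $k^2\leq24\,n\log W$.
\end{lm}

\begin{proof}
The Vandermonde determinant gives $k\leq n$.
Let $h(x)=\sum_t c_te^{\mathrm{i}tx}$, so that $|h(x)|\leq W$ for real $x$.
By Taylor's theorem,
$$|h(x)|\leq W\frac{(n|x|)^k}{k!}\leq W\Big(\frac{en|x|}{k}\Big)^k\,.$$
Hence $|h(x)|\leq We^{-k}$ for $|x|\leq k/(e^2n)$.
The first non-zero $c_t$ has absolute value at least one, so Jensen's formula gives
$$0\leq\frac1{2\pi}\int_{-\pi}^{\pi}\log|h(x)|\,dx\leq\log W-\frac{k^2}{\pi e^2n}\,.$$
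Finally, $\pi e^2<24$.
\end{proof}

\subsection{Strategy for the reconstruction}

The proof of Theorem~\ref{thm:internal} has three parts.
\begin{itemize}
\item Functions in $\cA_{o(n)}$ separate forests of size $O(n)$.
This is Theorem~\ref{thm:few}.

\item The deck determines the sum of such a function over all branches with a small \emph{skeleton}.
This is Lemma~\ref{lm:skeleton}.
We recognize a skeleton by attaching many short paths to it.
Their total length may be far larger than $n$, but at a suitable scale they overlap so much that they cover only $\varepsilon n$ vertices.

\item The branches that we count in this way determine the tree.
This is Lemma~\ref{lm:centroid}.
\end{itemize}

\section{Separating forests with few leaves\label{sec:forests}}

In this section we prove Theorem~\ref{thm:few}.
We first collect some bounds that follow from the product rule.
We then show that no pair of forests can make all of them tight.

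\subsection{The separation degree}

\begin{defin}[Separation degree]
For forests $F\neq F'$, let $\lambda(F,F')$ be the least integer $j\geq1$ such that $f(F)\neq f(F')$ for some $f\in\cA_j$.
Let $D(n)$ be the maximum of $\lambda(F,F')$ over all distinct forests of size at most $n$.
\end{defin}

By linearity, $f$ can be taken to be a single pattern function.
So Theorem~\ref{thm:few} says that $D(n)=o(n)$.

\begin{smpl}
Let $S_{a,b}$ be a root carrying two pendant paths, with $a$ and $b$ vertices.
The forests $F=\{S_{1,1},S_{2,2}\}$ and $F'=\{S_{1,2},S_{1,2}\}$ have the same number of vertices at each depth, so $\cA_1$ does not separate them.
The pattern $S_{2,2}$ does, and $\lambda(F,F')=2$.
Here $\partial F=\partial F'$: the forests differ only in how the same subtrees are grouped.
The proof below reduces every pair to this situation.
\end{smpl}

\begin{lm}[Bounds on the separation degree]\label{lm:bounds}
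Let $F\neq F'$ be forests, and let $g\in\cA_j$.
\begin{enumerate}
\item Removing a common tree from $F$ and $F'$ does not change $\lambda(F,F')$.
\item If all trees of $F$ and $F'$ have at most $s$ vertices, then $\lambda(F,F')\leq s$.
\item If $\partial F\neq\partial F'$, then $\lambda(F,F')\leq\lambda(\partial F,\partial F')$.
\item Let $F_c,F'_c$ consist of the trees of $F,F'$ on which $g$ has the value $c$.
If $F_c\neq F'_c$, and $g$ takes at most $d$ other values on the trees of $F$ and $F'$, then
$$\lambda(F,F')\leq dj+\lambda(F_c,F'_c)\,.$$
\item If $F$ and $F'$ have $M$ trees each, and the multisets of values of $g$ on these trees differ, then $\lambda(F,F')\leq Mj$.
\end{enumerate}
\end{lm}

\begin{proof}
Item (1) is immediate.

For (2), let $A$ be a largest tree whose multiplicities in $F$ and $F'$ differ.
The function $\pat_A$ equals $1$ on $A$ and vanishes on every other tree with at most $|A|$ vertices.
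So it separates the forests, and $\lf(A)\leq s$.

For (3), let $P^+$ be obtained from $P$ by adding a new root above the old one.
Then $\lf(P^+)=\lf(P)$ and $\pat_{P^+}(F)=\pat_P(\partial F)$.

For (4), take a function $f$ that separates $F_c$ from $F'_c$, and multiply it by $\prod_{c'}(g-c')$, where $c'$ runs over the other values of $g$.
The values of the product on $F$ and $F'$ are $f(F_c)$ and $f(F'_c)$, each multiplied by the same non-zero number.
Now apply Proposition~\ref{prop:product}.

For (5), Newton's identities show that a multiset of $M$ numbers is determined by its first $M$ power sums.
So one of $g,g^2,\dots,g^M$ separates the forests.
\end{proof}

\subsection{Proof that the separation degree is sublinear}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Item numbers refer to Lemma~\ref{lm:bounds}.
By (2), the number $\rho=\limsup D(n)/n$ is at most $1$.
Suppose that $\rho>0$.
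The definition of $\rho$ gives
\begin{equation}\label{eq:uniform}
D(m)\leq\rho m+o(n)\qquad\text{uniformly for }1\leq m\leq n\,.
\end{equation}
Along a sequence $n\to\infty$, choose distinct forests $F,F'$ of size at most $n$ with
\begin{equation}\label{eq:extremal}
\lambda(F,F')\geq\rho n-o(n)\,.
\end{equation}
Replace the pair by $(\partial F,\partial F')$ for as long as these two forests differ, and then remove all common trees.
By (3) and (1), this preserves \eqref{eq:extremal}.
We may therefore assume that $\partial F=\partial F'$, and that $F$ and $F'$ have no tree in common.

\medskip
\textbf{All trees have the same size.}
The two forests have at most $2n$ vertices together, so their trees have at most $2\sqrt n$ different sizes.
Let $s$ be one of these sizes, and let $F_s,F'_s$ consist of the trees with $s$ vertices.
These forests are distinct, because they share no tree and are not both empty.
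Applying (4) to $g(A)=|A|$ gives
$$\lambda(F_s,F'_s)\geq\rho n-o(n)\,,$$
uniformly in $s$.
By (2), we have $s\geq\rho n-o(n)$.
The constant function does not separate $F_s$ from $F'_s$, so they have the same number $M$ of trees.
By \eqref{eq:uniform}, we have $Ms\geq n-o(n)$.

Since $F$ has size at most $n$, only one size can occur.
Thus $F$ and $F'$ each consist of $M$ trees with $s$ vertices, where
$$s\geq\rho n-o(n)\,,\qquad Ms\leq n\,,\qquad M=O(1)\,.$$

\medskip
\textbf{Two of the trees are easy to separate.}
Let $C$ be a largest tree of $\partial F=\partial F'$.
Choose $A\in F$ and $A'\in F'$ such that $C$ belongs to both $\partial A$ and $\partial A'$.
Since $A\neq A'$, we have $\partial A\neq\partial A'$.
The number $\lambda(\partial A,\partial A')$ is at most $|C|$ by (2).
It is also at most $D(s-|C|)$, because (1) lets us remove $C$ from both forests.
Hence (3) and \eqref{eq:uniform} give
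\begin{equation}\label{eq:saving}
j:=\lambda(A,A')\leq\min\{|C|,\rho(s-|C|)\}+o(n)\leq\frac{\rho s}{1+\rho}+o(n)\,.
\end{equation}
Fix $g\in\cA_j$ with $g(A)\neq g(A')$.

\medskip
\textbf{The forests are then easy to separate.}
Suppose first that $g$ has different multisets of values on $F$ and $F'$.
By (5) and \eqref{eq:saving},
$$\lambda(F,F')\leq Mj\leq\frac{\rho n}{1+\rho}+o(n)\,,$$
which contradicts \eqref{eq:extremal}.

Otherwise, the value $c=g(A)$ occurs the same number $m$ of times in each forest.
We have $1\leq m<M$, because $g(A')\neq c$, and $g$ takes at most $M-m$ other values.
The forests $F_c$ and $F'_c$ are distinct and have size $ms$.
So (4) gives
\begin{align*}
\lambda(F,F')&\leq(M-m)j+D(ms)\\
&\leq\rho Ms-(M-m)\frac{\rho^2s}{1+\rho}+o(n)
\leq\Big(\rho-\frac{\rho^3}{1+\rho}\Big)n+o(n)\,.
\end{align*}
This again contradicts \eqref{eq:extremal}.
We conclude that $\rho=0$.
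\end{proof}

\section{Reconstruction of trees\label{sec:trees}}

We now return to unrooted trees.
Let $uv$ be an edge of a tree $T$.
The \emph{branch} $B(u,v)$ is the component of $T-uv$ that contains $v$, rooted at $v$.
Each edge gives two branches, and we always count branches with multiplicity.
Note that $\inn(B(u,v))$ is the number of internal vertices of $T$ that lie in $B(u,v)$.
The main result of this section is the following.

\begin{thm}[Counting branches]\label{thm:branches}
For every $0<\varepsilon<1$ there is $n_0$ such that the following holds for all $n\geq n_0$ and all real $\kappa\geq1$.
Let $T,T'$ be trees on $n$ vertices with $T\equiv_{\kappa+\varepsilon n}T'$.
Then every rooted tree $B$ with
$$\inn(B)\leq\kappa\qquad\text{and}\qquad|B|\leq(1-\varepsilon)n$$
occurs equally often as a branch of $T$ and of $T'$.
\end{thm}

In Section~\ref{sec:centroids} we recall how a tree is assembled from its branches.
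In Section~\ref{sec:counting} we reduce Theorem~\ref{thm:branches} to a lemma on skeletons, and in Section~\ref{sec:mainproofs} we deduce the results of the introduction.
The lemma is proved in Section~\ref{sec:skeleton}.

\subsection{Branches and centroids\label{sec:centroids}}

\begin{obs}[Branches of equal size]\label{obs:disjoint}
Two branches of a tree on $n$ vertices are nested, or are disjoint, or overlap and cover the tree.
So distinct branches of the same size $s\leq n/2$ are disjoint.
For $s>n/2$, the same holds for their complements.
It follows that, for each $s\leq(1-\varepsilon)n$, the branches with $s$ vertices form a forest of size at most $n/\varepsilon$.
\end{obs}

The next lemma is the classical centroid argument, applied to two different weights.

\begin{lm}[Centroid lemma]\label{lm:centroid}
Let $w$ be one of the functions $|\cdot|$ and $\inn(\cdot)$.
Let $T,T'$ be trees with at least three vertices and $w(T)=w(T')=w_0$.
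If they have the same multiset $\mathcal L$ of branches $B$ with $w(B)\leq w_0/2$, then they are isomorphic.
\end{lm}

\begin{proof}
The weights of the two branches of an edge add up to $w_0$.
Call the edge \emph{balanced} if these weights are equal.
A tree has at most one balanced edge, since between any two edges lies an internal vertex, which has weight one.
So, if $\mathcal L$ has a member of weight $w_0/2$, it has exactly two, and both $T$ and $T'$ are obtained by joining their roots.

Otherwise, direct each edge of $T$ from $u$ to $v$ when $w(B(u,v))<w_0/2$.
No vertex has two incoming edges, because the corresponding branches would cover $T$ and have total weight less than $w_0$.
Hence all edges point away from a single vertex $c$.
Root $T$ at $c$.
Then $\mathcal L$ consists of the trees of descendants of the vertices other than $c$, so
$$\mathcal L=\partial T\uplus\partial\mathcal L\,.$$
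This determines $\partial T$, and therefore $T$.
The same applies to $T'$.
\end{proof}

\subsection{Counting branches\label{sec:counting}}

\begin{defin}[Skeleton]
Let $r\geq1$ be an integer.
The \emph{$r$-skeleton} $\sk_r(B)$ of a rooted tree $B$ is the rooted subtree formed by the root and all vertices that have a descendant at distance $r$.
\end{defin}

\begin{obs}[Properties of the skeleton]\label{obs:skeleton}
We will use three facts.
\begin{itemize}
\item We have $|\sk_r(B)|\leq\max\{1,\inn(B)\}$.

\item We have $\lf(\sk_r(B))\leq\max\{1,|B|/r\}$.
Indeed, unless the skeleton is just the root, its leaves have disjoint sets of at least $r$ descendants in $B$.

\item A rooted subtree $K$ contains $\sk_r(B)$ if and only if every vertex of $B$ is within distance $r$ of $K$.
Indeed, a vertex is at distance more than $r$ from $K$ exactly when it has an $r$-th ancestor outside $K$.
\end{itemize}
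\end{obs}

\begin{lm}[Skeleton lemma]\label{lm:skeleton}
For every $0<\varepsilon<1$ there are $r_0$ and $n_1$ such that the following holds for all $n\geq n_1$ and $\kappa\geq1$.
Let $T,T'$ be trees on $n$ vertices with $T\equiv_{\kappa+\varepsilon n}T'$.
Then there is an integer $1\leq r\leq r_0$ such that
$$f(\cB)=f(\cB')\qquad\text{for all }f\in\cA_{n/r}\,,$$
where $\cB$ and $\cB'$ are the forests of branches $B$ of $T$ and of $T'$ with $|\sk_r(B)|\leq\kappa$.
\end{lm}

We assume this lemma for now.

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
Take $r$, $\cB$ and $\cB'$ from Lemma~\ref{lm:skeleton}.
Let $\cB_t$ and $\cB'_t$ consist of the members with $t$ vertices.
By Observation~\ref{obs:skeleton}, every branch with $\inn(B)\leq\kappa$ has $|\sk_r(B)|\leq\kappa$.
So it is enough to show that $\cB_s=\cB'_s$ for all $s\leq(1-\varepsilon)n$.

Suppose that this fails for some $s$.
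By Observation~\ref{obs:disjoint} and Theorem~\ref{thm:few}, there is a rooted tree $P$ with
$$\lf(P)\leq D(\lfloor n/\varepsilon\rfloor)=o(n)\qquad\text{and}\qquad\pat_P(\cB_s)\neq\pat_P(\cB'_s)\,.$$
The integers $c_t=\pat_P(\cB_t)-\pat_P(\cB'_t)$, for $0\leq t\leq n$, are therefore not all zero.
Each tree has fewer than $2n$ branches, and a copy of $P$ in a branch is determined by its leaves.
Hence \eqref{eq:binom} gives $\sum_t|c_t|\leq e^{o(n)}$.

By Proposition~\ref{prop:product}, the function $f_j(B)=|B|^j\pat_P(B)$ belongs to $\cA_{j+\lf(P)}$.
For large $n$, it lies in $\cA_{n/r}$ whenever $0\leq j\leq n/(2r_0)$.
For these $j$ we get
$$\sum_t c_t t^j=f_j(\cB)-f_j(\cB')=0\,.$$
Lemma~\ref{lm:moment} now gives $(n/(2r_0))^2\leq o(n^2)$.
Both $r_0$ and the error terms depend only on $\varepsilon$, so this is impossible once $n$ is large in terms of $\varepsilon$.
\end{proof}

\subsection{Proofs of the main theorems\label{sec:mainproofs}}

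\begin{proof}[Proof of Theorem~\ref{thm:internal}]
We may assume that $\varepsilon<1$.
Put $I=\inn(T)$, $\gamma=\varepsilon/3$ and $\kappa=I/2+2\gamma n$.
Then $T\equiv_{\kappa+\gamma n}T'$, and we apply Theorem~\ref{thm:branches} with $\gamma$ in place of $\varepsilon$.
The one-vertex branches are the leaves, so $\inn(T')=I$.

Suppose that $I\geq2\gamma n$.
A branch $B$ of either tree with $\inn(B)\leq I/2$ misses at least $I/2\geq\gamma n$ vertices.
So $T$ and $T'$ have the same multiset of such branches, and Lemma~\ref{lm:centroid} applies with $w=\inn$.

Suppose instead that $I<2\gamma n$.
Then every branch of either tree has $\inn(B)\leq\kappa$.
So $T$ and $T'$ have the same multiset of branches with at most $n/2$ vertices, and Lemma~\ref{lm:centroid} applies with $w=|\cdot|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:acyclic}, the other graph is a tree on $n$ vertices.
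Since $\inn(T)\leq n$, Theorem~\ref{thm:internal} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Theorem~\ref{thm:acyclic}, the other graph is a tree $T'$.
If $T$ has at least $\delta n$ leaves, apply Theorem~\ref{thm:internal} with $\varepsilon=\delta/2$.

In the second case, apply Theorem~\ref{thm:branches} with $\varepsilon=\delta$ and $\kappa=(1/2-\delta)n$.
The two trees have the same multiset of branches with at most $\kappa$ vertices, and by hypothesis there are $n-1$ of these.
So in both trees every edge contributes one of them, and there is no other branch with at most $n/2$ vertices.
Lemma~\ref{lm:centroid} completes the proof.
\end{proof}

\subsection{Proof of the skeleton lemma\label{sec:skeleton}}

We first bound the number of vertices covered by short paths leaving a subtree.
Fix an arbitrary root of $T$, and let $\des(v)$ be the number of descendants of $v$, including $v$.
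This root is used only to define $\des$, and is unrelated to the roots of the branches.
For integers $1\leq a<b$, set
$$m_T(a,b)=|\{v\in T: a\leq\des(v)<b\}|\,.$$

\begin{lm}[Short paths overlap]\label{lm:overlap}
Let $K$ be a subtree of a tree $T$ on $n$ vertices.
Let $H$ be the union of $K$ and at most $J$ paths, each starting in $K$ and having at most $d$ edges.
Then
$$|H|\leq|K|+2aJ+m_T(a,b)+2dn/b\,.$$
\end{lm}

\begin{proof}
We sort the vertices of $H\setminus K$ by the value of $\des$.
A path consists of at most two parts on which $\des$ is strictly monotone.
So the $J$ paths contain at most $2aJ$ vertices with $\des(v)<a$.
At most $m_T(a,b)$ vertices have $a\leq\des(v)<b$.

The set $U=\{v:\des(v)\geq b\}$ is closed under taking ancestors.
Its members with no child in $U$ have disjoint sets of descendants, so $U$ is a union of at most $n/b$ paths.
For each $i\geq1$, a path in $T$ has at most two vertices at distance exactly $i$ from $K$.
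Hence $H\setminus K$ contains at most $2dn/b$ vertices of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:skeleton}]
Put $\theta=\varepsilon/8$.

\medskip
\textbf{Choice of scales.}
For each integer $a\geq1$, choose an integer $r=r(a)$ so large that
\begin{equation}\label{eq:scales}
r\geq\frac a\theta\qquad\text{and}\qquad\frac{24\log(2e^2r^2)}{r}\leq\frac12\Big(\frac\theta a\Big)^2\,,
\end{equation}
and set $b(a)=\lceil(r(a)+1)/\theta\rceil>a$.
Define $a_0=1$ and $a_{i+1}=b(a_i)$.
The intervals $[a_i,a_{i+1})$ are disjoint, and $T,T'$ have $2n$ vertices together.
So there is $i<\lceil2/\theta\rceil$ such that $a=a_i$ and $b=a_{i+1}$ satisfy
\begin{equation}\label{eq:gap}
m_T(a,b)+m_{T'}(a,b)\leq\theta n\,.
\end{equation}
Fix these $a$ and $b$, and let $r=r(a)$.
All three numbers are bounded in terms of $\varepsilon$, which gives $r_0$.
From now on $n$ is large in terms of $\varepsilon$, and in particular $n\geq r$.

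By linearity, it is enough to fix a rooted tree $R$ with $\lf(R)\leq n/r$ and to prove that $\pat_R(\cB)=\pat_R(\cB')$.

\medskip
\textbf{Frames.}
A \emph{frame} in a tree is a tuple $(u,v,K,S,X)$ in which
\begin{itemize}
\item $uv$ is an edge;
\item $K$ is a rooted subtree of $B(u,v)$ with $|K|\leq\kappa$ and $\lf(K)\leq n/r$;
\item $S$ is a set of leaves of $K$ with $v\notin S$;
\item $X$ is a rooted subtree of $B(u,v)$ that is isomorphic to $R$ and has all its vertices within distance $r$ of $K$.
\end{itemize}
Its \emph{sign} is $(-1)^{|S|}$.
Its \emph{defect} is the number of vertices of $B(u,v)$ at distance exactly $r+1$ from the rooted subtree $K\setminus S$.
Let $c_t(T)$ be the sum of the signs of the frames of $T$ with defect $t$.
We claim that
\begin{equation}\label{eq:defectzero}
c_0(T)=\pat_R(\cB)\qquad\text{and}\qquad c_0(T')=\pat_R(\cB')\,.
\end{equation}

Fix a branch $B=B(u,v)$.
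The defect is zero exactly when all of $B$ is within distance $r$ of $K\setminus S$.
By Observation~\ref{obs:skeleton}, this means that $K\setminus S\supseteq\sk_r(B)$.
The distance condition on $X$ then holds automatically, so there are $\pat_R(B)$ choices of $X$.

For a given $K\supseteq\sk_r(B)$, the set $S$ ranges over all sets of leaves of $K$ outside $\sk_r(B)$.
The signs cancel unless there is no such leaf, that is, unless $K=\sk_r(B)$.
Since $\lf(\sk_r(B))\leq n/r$, this choice of $K$ is allowed exactly when $|\sk_r(B)|\leq\kappa$.
Summing over all branches proves \eqref{eq:defectzero}.

\medskip
\textbf{The first moments agree.}
Let $k=\lceil\theta n/a\rceil$ and $0\leq j<k$.
The sum $\sum_t c_t(T)t^j$ is the signed number of tuples
$$(u,v,K,S,X,x_1,\dots,x_j)$$
consisting of a frame and $j$ vertices of $B(u,v)$, not necessarily distinct, at distance $r+1$ from $K\setminus S$.
The \emph{span} of such a tuple is the subtree formed by $u$, $K$, $X$ and the paths from $v$ to $x_1,\dots,x_j$.

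Distances in a subtree are the same as in the whole tree, so all the conditions on a tuple can be checked inside its span.
Grouping the tuples by their spans, as in the product rule and in Kocay's lemma \cite{Koc81}, gives
\begin{equation}\label{eq:span}
\sum_t c_t(T)\,t^j=\sum_H\alpha_H\,\pat_H(T)\,.
\end{equation}
Here $H$ runs over unrooted trees, and $\alpha_H$ is the signed number of tuples in $H$ whose span is all of $H$, with $n,r,\kappa,R,j$ held fixed.
The same identity holds for $T'$, with the same coefficients.

Consider any tuple in $T$ or $T'$.
Apart from $u$, its span is the union of $K$ with the paths from $K$ to the leaves of $X$ and to $x_1,\dots,x_j$.
There are at most $n/r+j\leq2\theta n/a$ such paths, and each has at most $r+1$ edges.
By Lemma~\ref{lm:overlap}, \eqref{eq:gap} and the choice of $b$, the span has at most
$$1+\kappa+4\theta n+\theta n+2\theta n\leq\kappa+\varepsilon n$$
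vertices.
Thus, if $|H|>\kappa+\varepsilon n$ and $\alpha_H\neq0$, then $H$ occurs in neither $T$ nor $T'$.
If $|H|\leq\kappa+\varepsilon n$, then $\pat_H(T)=\pat_H(T')$ by hypothesis.
Hence \eqref{eq:span} gives
$$\sum_t\big(c_t(T)-c_t(T')\big)\,t^j=0\qquad\text{for }j=0,\dots,k-1\,.$$

\medskip
\textbf{Conclusion.}
Each tree has fewer than $2n$ branches.
Within a branch, \eqref{eq:binom} allows at most $(er)^{n/r}$ choices for each of $K$ and $X$, and there are at most $2^{n/r}$ choices for $S$.
Therefore
$$\sum_t|c_t(T)-c_t(T')|\leq W:=4n\,(2e^2r^2)^{n/r}\,.$$
By \eqref{eq:scales}, for large $n$ we have
$$24\,n\log W\leq\frac12\Big(\frac{\theta n}{a}\Big)^2+24\,n\log(4n)<k^2\,.$$
All defects lie between $0$ and $n$, so Lemma~\ref{lm:moment} forces $c_t(T)=c_t(T')$ for every $t$.
The case $t=0$, together with \eqref{eq:defectzero}, gives $\pat_R(\cB)=\pat_R(\cB')$.
\end{proof}

\end{document}
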